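\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Ground states with many bumps]{Ground states of the fractional Gierer--Meinhardt system in $\R$ with an unbounded number of bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct positive decaying solutions of
\[
(-\Delta)^su+u-\frac{u^2}{v}=0,\qquad (-\Delta)^\sigma v+\eps^{2\sigma}v-u^2=0\qquad\text{in }\R .
\]
For $\sigma=s\in[\frac12,1)$, Wei and Yang found a solution with $k$ bumps when $\eps$ is below an unspecified number $\eps_k$. We prove that one can take $\eps_k=\delta/k$, and that the result holds for $\frac12-\delta\le\sigma\le s$, with $\delta>0$ independent of $k$. The system therefore has at least $\lfloor\delta/\eps\rfloor$ ground states modulo translations. For $\eps=0$ and $\sigma$ slightly below $\frac12$ it has infinitely many, with every number of bumps. We determine the order of each gap between bumps, uniformly in $k$.
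\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the fractional Gierer--Meinhardt system
\begin{equation}\label{sys}
\begin{cases}
(-\Delta)^su+u-\frac{u^2}{v}=0&\text{in }\R,\\
(-\Delta)^\sigma v+\eps^{2\sigma}v-u^2=0&\text{in }\R,\\
u,v>0,\qquad u,v\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $0<\sigma\le s<1$ and $\eps\ge0$. Its solutions are called ground states. The main case is $\sigma=s$.

For $s=\sigma=1$ this is the stationary form of the activator--inhibitor model of Gierer and Meinhardt \cite{gm}; see \cite{ww} for a general account. Ground states with a prescribed number of bumps were found for small $\eps$ by Doelman--Gardner--Kaper \cite{dgk} and Chen--del Pino--Kowalczyk \cite{cdk} on the line, and by del Pino--Kowalczyk--Wei \cite{dkw} in the plane.

Fractional orders arise when the two species move by L\'evy flights. Wei and Yang \cite{wy} treated \eqref{sys} for $\sigma=s\in[\frac12,1)$. For each fixed $k$ they obtained a number $\eps_k>0$, which is not quantified, and a $k$-bump solution for $0<\eps<\eps_k$. Gomez--Wei--Yang \cite{gwy} studied the periodic problem with $\sigma>\frac12$. The range $\sigma<\frac12$ was taken up, mostly by formal methods, by Gomez--de Medeiros--Wei--Yang \cite{gmwy}. They proved that the \emph{core problem} $\eps=0$ has a stable solution with one bump when $s=\frac12$ and $\sigma$ is slightly below $\frac12$.

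These works leave two questions. How many bumps can a ground state have for a given $\eps$? Do multi-bump ground states exist below the order $\frac12$? We address both with one construction.

Some notation is needed first. Let $U$ be the even ground state of
\begin{equation}\label{U}
(-\Delta)^sU+U-U^2=0\quad\text{in }\R
\end{equation}
(see \cite{fl,fls}), and let $K$ be the decaying fundamental solution of $(-\Delta)^\sigma+\eps^{2\sigma}$. It is positive and decreasing in $|x|$. Hence for each integer $k\ge1$ there is exactly one $d>0$ with
\begin{equation}\label{d}
d^{\,2s+2\sigma}=k^{1-2\sigma}K(kd).
\end{equation}
This will be the typical distance between bumps. As $\eps k\to0$, it is of order $(\eps k)^{\frac{1-2\sigma}{2s+2\sigma}}$ for fixed $\sigma>\frac12$, and $d^{1+2s}\sim\frac1\pi\log\frac1{\eps k}$ for $\sigma=\frac12$. For $\eps=0$ and $\sigma<\frac12$ we have $d^{1+2s}=\frac1\pi\Gamma(1-2\sigma)\sin\pi\sigma$, whatever $k$ is.

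\begin{theorem}\label{main}
Let $\bar s\in(\frac12,1)$. There is $C_0>0$, and for every $\eta\in(0,1)$ there is $\delta>0$, with the following property. Suppose that $k\ge1$ is an integer and
\begin{equation}\label{H}
\tfrac12-\delta\le\sigma\le s\le\bar s,\qquad 0\le\eps\le\frac\delta k,\qquad \eps>0\ \text{ if }\sigma\ge\tfrac12 .
\end{equation}
Then $d\ge1/\eta$, and \eqref{sys} has an even solution $(u,v)$ such that
\begin{align*}
\Big|\tau^{-1}u(x)-\sum_{i=1}^kU(x-q_i)\Big|&\le\eta\sum_{i=1}^kU(x-q_i)&&\text{for all }x\in\R,\\
|\tau^{-1}v(x)-1|&\le\eta&&\text{for }q_1-kd\le x\le q_k+kd .
\end{align*}
Here $\tau>0$ satisfies $|\tau kK(kd)\int U^2-1|\le\eta$, and the points $q_1<\dots<q_k$ satisfy $q_{k+1-i}=-q_i$ and
\[
C_0^{-1}\le\frac{q_{l+1}-q_l}{d}\Big(\frac{l(k-l)}{k^2}\Big)^{\frac1{2+2s}}\le C_0,\qquad 1\le l<k .
\]
\end{theorem}

The point is that $\delta$ and $C_0$ do not depend on $k$.

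\begin{corollary}\label{count}
There is $s_*<\frac12$ such that the following hold, solutions being counted modulo translations.
\begin{itemize}
\item[(a)] If $s_*\le\sigma\le s<1$, there is $\delta=\delta(s)>0$ such that \eqref{sys} has at least $\lfloor\delta/\eps\rfloor$ solutions for every $\eps>0$, provided $\sigma\ge\frac12$ or $s\le\frac34$. In particular this holds for all $\sigma=s\in[s_*,1)$.
\item[(b)] If $s_*\le\sigma<\frac12$, $\sigma\le s\le\frac34$ and $\eps=0$, then \eqref{sys} has infinitely many solutions, including one with $k$ bumps for every $k\ge1$.
\end{itemize}
\end{corollary}

Part (b) covers the core problem of \cite{gmwy}, where one solution was known. For the half-Laplacian the bumps can be located explicitly.

\begin{corollary}\label{herm}
Let $s=\sigma=\frac12$, fix $k\ge2$, and let $x_1<\dots<x_k$ be the zeros of the Hermite polynomial of degree $k$ for the weight $e^{-x^2}$. The solutions constructed below satisfy $q_i=2\sqrt{k\log(1/\eps)}\,(x_i+o(1))$ as $\eps\to0$.
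\end{corollary}

\noindent{\bf Remark.} The constant $\delta$ is not explicit, and we say nothing about $\sigma$ far below $\frac12$. When $\eps k$ is of order one, so is $d$, and the bumps are no longer separated. Thus $k\le\delta/\eps$ is the natural range of the construction, but we do not exclude solutions beyond it. Finally, \cite{wy} places the bumps near a minimizer of a pair energy. Our points solve the corresponding equilibrium equations approximately, see \eqref{exp}. We do not claim that they are close to a minimizer, except for $s=\sigma=\frac12$, where the equilibrium turns out to be unique.

\medskip
The proof is a Lyapunov--Schmidt reduction, as in \cite{cdk,wy}, and the two leading forces are the ones found in \cite{wy}. Reductions with a growing number of spikes were carried out for a scalar variational equation in \cite{lnw,awz}, and large Gierer--Meinhardt clusters were studied formally in \cite{kx}. The difficulty here is that in the middle of the cluster the net force on a bump is $k$ times smaller than the pull of either neighbour. Error terms of the usual size are therefore too large, and there is no energy to minimize. We show that the errors cancel to the same order as the forces. For this we prove that neighbouring bumps have almost the same shape, and then that each bump is almost even. The reduced system is solved by a degree argument with bounds independent of $k$.

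Section 2 collects facts on $U$ and the Green functions, and Section 3 sets up the reduction. Sections 4 and 5 solve an auxiliary problem. The two cancellations are proved in Sections 6 and 7, and the reduced system is solved in Section 8. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}

We always assume $\delta\le\frac1{20}$, so that $\frac9{20}\le\sigma\le s\le\bar s$. Put
\[
p=2+2s\in[\tfrac{29}{10},4),\qquad\alpha=2-2\sigma\in(0,\tfrac{11}{10}],\qquad\omega(x)=(1+|x|)^{1-p}.
\]
In this section the constants in $\lesssim$ and $\asymp$ depend only on $\bar s$, and limits are uniform in $s$ and $\sigma$.

Rotating the contour in the Fourier integral for $K$ gives the classical formula
\begin{equation}\label{rep}
(-1)^mK^{(m)}(r)=\frac{\sin\pi\sigma}{\pi}\,r^{1-m-\alpha}\int_0^\infty\frac{e^{-t}\,t^{m+2\sigma}}{D(\eps r,t)}\,dt,\qquad r>0,\ m\ge0,
\end{equation}
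where $D(a,t)=a^{4\sigma}+2a^{2\sigma}t^{2\sigma}\cos\pi\sigma+t^{4\sigma}\asymp(a+t)^{4\sigma}$. The Green function $G$ of $(-\Delta)^s+1$ is given by the same formula with $(\sigma,\eps)$ replaced by $(s,1)$. Set
\[
\mathfrak a=\tfrac1\pi\Gamma(p)\sin\pi s,\qquad\mathfrak b=\tfrac1\pi\Gamma(\alpha)\sin\pi\sigma .
\]

\begin{lemma}\label{green}
\begin{itemize}
\item[(a)] We have $\int G=1$, $G\gtrsim\omega$, $G*\omega\lesssim\omega$, and
\[
|G^{(m)}(r)|\lesssim r^{-m-\frac1{10}}(1+r)^{\frac{11}{10}-p},\qquad0\le m\le3 .
\]
As $r\to\infty$, $G'(r)\sim-\mathfrak ar^{-p}$ and $G''(r)\sim p\mathfrak ar^{-p-1}$.
\item[(b)] We have $|K^{(m)}(r)|\lesssim r^{1-m-\alpha}$ for $1\le m\le3$, and $K(r)\gtrsim(r_0/r)^{1+2\sigma}K(r_0)$ for $r\ge r_0>0$. As $\eps r\to0$, $K'(r)\sim-\mathfrak br^{-\alpha}$ and $K''(r)\sim\alpha\mathfrak br^{-\alpha-1}$.
\item[(c)] Under \eqref{H}, $d\to\infty$ and $\eps kd\to0$ as $\delta\to0$, uniformly in all parameters.
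\end{itemize}
\end{lemma}

\begin{proof}
The bounds and limits for the derivatives follow from \eqref{rep} by dominated convergence. So does $G(r)\asymp r^{1-p}$ for $r\ge1$. The bound on $G$ near $0$ follows by integrating $G'$, and $G*\omega\lesssim\omega$ is a consequence. Next, $r^{1+2\sigma}K(r)$ is comparable to the nondecreasing function $\int e^{-t}t^{2\sigma}(\eps+t/r)^{-4\sigma}dt$. This completes (a) and (b).

By \eqref{d} and \eqref{rep},
\[
d^{1+2s}\asymp\int_0^\infty e^{-t}t^{2\sigma}(\eps kd+t)^{-4\sigma}\,dt .
\]
If $\eps kd\ge r_0$, this gives $d\le C(r_0)$ and $r_0\le\delta C(r_0)$, which is false for small $\delta$. So $\eps kd\to0$, and then $d^{1+2s}\gtrsim\int_{\eps kd}^1t^{2\delta-1}dt\to\infty$.
\end{proof}

We use the following results of Frank--Lenzmann--Silvestre \cite[Proposition 3.1, Theorems 3 and 4]{fls}; see also \cite{fl}. Every nonzero solution $0\le Q\in H^s$ of \eqref{U} is smooth, belongs to $H^{2s+1}$, is symmetric and strictly decreasing about some point, and decays like $|x|^{-1-2s}$. Exactly one even such solution, namely $U$, has a linearization of Morse index one. The kernel of $(-\Delta)^s+1-2U$ in $L^2$ is spanned by $U'$.

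\begin{lemma}\label{ground}
The map $s\mapsto U$ is continuous from $[\frac9{20},\bar s]$ to $L^1\cap L^\infty$. Moreover $U\asymp\omega$ and $|U'|\lesssim U$.
\end{lemma}

The proof is in the Appendix. Note that $U=G*U^2$ and $U'=G*(2UU')$. We write $\mm=\int U^2$.

\section{The scheme of the proof}

Put
\[
L=kd,\qquad F=\frac{d^{-p}}k,\qquad\nu_i=\min\{i,k+1-i\},\qquad\ell_i=(F\nu_i)^{-1/p}.
\]
Then \eqref{d} reads $FL^\alpha K(L)=1$. The number $F$ is the size of the net forces, and $\ell_i$ is the size of the gaps next to the $i$-th bump.

We describe symmetric points $q_1<\dots<q_k$ by the vector $\y=(y_l)_{1\le l<k}$, where
\[
g_l=q_{l+1}-q_l=(Fy_l)^{-1/p},
\]
and we write $r_{ij}=|q_i-q_j|$ and $\bar y_l=l(k-l)/k$. Given $\lambda,\Theta>1$, let $\mathcal Q$ be the compact convex set defined by
\begin{equation}\label{Q}
y_l=y_{k-l},\qquad\lambda^{-1}\bar y_l\le y_l\le\lambda\bar y_l,\qquad|y_l-y_{l-1}|\le\Theta\quad(2\le l<k).
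\end{equation}
For $k=1$ there is only the configuration $q_1=0$.

\emph{Until the end of Section 7, $\y\in\mathcal Q$ and constants depend only on $\bar s,\lambda,\Theta$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $\y$, in the indices, and in all parameters satisfying \eqref{H}.}

Fix a smooth odd function $Z\not\equiv0$, supported in $[-1,1]$ and nonnegative on $[0,1]$. Then $\int U'Z<0$ and $\int UU'Z<0$. Let $U_i=U(\cdot-q_i)$, $Z_i=Z(\cdot-q_i)$ and $W=\sum_iU_i$. We first look for $u$ near $W$ and numbers $c_i$ such that
\begin{equation}\label{aux}
u=G*\frac{u^2}v+\sum_ic_iZ_i,\qquad v=\frac{K*u^2}N,\quad N=(K*u^2)(0),\qquad\int uZ_i=0 .
\end{equation}
If all $c_i$ vanish, then $(u/N,v/N)$ solves \eqref{sys}. We shall prove that
\begin{equation}\label{exp}
\frac{2\int UU'Z}{\mathfrak a\mm^2}\,c_i=\sum_{j\ne i}\sgn(j-i)\Big[r_{ij}^{-p}-\gamma\frac Fk\Big(\frac L{r_{ij}}\Big)^\alpha\Big]+o(1)F,\qquad\gamma=\frac{\mathfrak b\int U^3}{3\mathfrak a\mm^2}.
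\end{equation}
Observe that the terms $j=i\pm1$ have size at least $\ell_i^{-p}=\nu_iF$ before cancellation.

Both interactions will be controlled by the decreasing function
\[
\kappa(r)=r^{-\frac{11}{10}}\big((1+r)^{\frac{11}{10}-p}+\mu\big),\qquad\mu=\frac FkL^{\frac{11}{10}} .
\]
It satisfies $\kappa(r)\asymp\kappa(r')$ for $r\asymp r'$, and
\begin{equation}\label{kint}
\int_0^Rr\kappa(r)\,dr\lesssim R^p\kappa(R)\qquad(R\ge1).
\end{equation}
Let $\varrho_\nu(n)=n(\nu+n)^{-1/p}$ and $\mathcal L=F^{1/p}L=k^{1-1/p}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{sums}
For $\frac12\le\nu\le k$ and an absolute constant $C$,
\[
\sum_{n=1}^k\min\Big\{1,\frac n\nu\Big\}\varrho_\nu(n)^{-p}+\frac1k\sum_{n=1}^k\min\Big\{1,\frac n\nu\Big\}^{\frac12}\Big(\frac{\mathcal L}{\varrho_\nu(n)}\Big)^{\frac{11}{10}}\le C .
\]
\end{lemma}

Set $g_0=g_k=\ell_1$. We divide the line into the cells $I_i=q_i+J_i$, where $J_i=(-g_{i-1}/2,g_i/2)$, and the exterior $I_\infty=\R\setminus\bigcup_i\overline{I_i}$.

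\begin{lemma}\label{geo}
Let $j\ne i$ and $n=|i-j|$.
\begin{itemize}
\item[(a)] $r_{ij}\asymp F^{-1/p}\varrho_{\nu_i}(n)$, with constants independent of $\Theta$. In particular $d\le\ell_i\lesssim r_{ij}\lesssim L$. If $n\le\nu_i/2+1$, then $r_{ij}\asymp n\ell_i$ and $\nu_j\asymp\nu_i$.
\item[(b)] $|g_i-g_{i-1}|\lesssim\ell_i/\nu_i$. If $n\le\nu_i/2$, then $|r_{i,i+n}-r_{i,i-n}|\lesssim n^2\ell_i/\nu_i$.
\item[(c)] $\mu\ell_i=o(1)$, $\nu_i\kappa(\nu_i\ell_i)\lesssim F$, and $\sum_{j\ne i}\min\{1,|i-j|/\nu_i\}\kappa(r_{ij})\lesssim F$.
\item[(d)] If $|\mathcal D(r)|+r|\mathcal D'(r)|\le\epsilon\kappa(r)$ between the least and the greatest of the $r_{ij}$, then $|\sum_{j\ne i}\sgn(j-i)\mathcal D(r_{ij})|\lesssim\epsilon F$.
\item[(e)] On $I_i$, $0\le W-U_i\lesssim\ell_i^{1-p}\lesssim U_i$. On $I_\infty$, $W=o(1)$. Also $\int_{I_\infty}W^2=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $g_l\asymp\ell_l\asymp\ell_{l+1}$, and $\nu_l\le\nu_i+n$ between $i$ and $j$. This gives the lower bound, and the upper bound when $n\le\nu_i/2$. For larger $n$, use that a sum of $n$ terms $\nu_l^{-1/p}$ with distinct indices is $O(n^{1-1/p})$.

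(b) This follows from \eqref{Q} and $y_l\asymp\nu_l$.

(c) We have $\mu\ell_i\le\mu\ell_1=d^{\frac{21}{10}-p}k^{\frac1p-\frac9{10}}\le d^{-4/5}$, and
\[
\nu_i\kappa(\nu_i\ell_i)\le F+F(\nu_i/k)^{\frac{11}{10p}-\frac1{10}}\le2F .
\]
The last bound follows from (a) and Lemma \ref{sums}, since $\kappa(r)\le r^{-p}+\frac Fk(L/r)^{11/10}$.

(d) Pair $i+n$ with $i-n$ for $n\le\nu_i/2$, and use (b) and (c).

(e) On $I_i$ we have $|x-q_j|\ge r_{ij}/2\gtrsim\ell_in^{1-1/p}$, and $(p-1)(1-\frac1p)>\frac65$. On the left half of $I_\infty$ we have $|x-q_j|\gtrsim\ell_1j^{1-1/p}$. This gives the pointwise bounds. Since $\ell_1\ge dk^{1/4}$, it also gives
\[
\|W\|_{L^2(I_\infty)}\lesssim\sum_{j\le k}(\ell_1j^{1-1/p})^{-7/5}\lesssim\ell_1^{-7/5}k^{1/10}\le d^{-1}.\qedhere
\]
\end{proof}

\section{The linear operator}

All linear estimates come from the following statement about one bump.

\begin{lemma}\label{local}
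There are $C$ and $R_0$, depending only on $\bar s$, with the following property. Let $J\supset(-R,R)$ be a bounded interval with $R\ge R_0$. Let $w,h\in L^1(J)$, $\zeta\in L^1(\R)$ and $c\in\R$ satisfy
\[
w=G*(2U1_Jw+\zeta)+cZ+h\quad\text{on }J .
\]
Put $\mathcal E=\int_JU^2|h|+\int U|\zeta|+|\int wZ|$. Then
\begin{gather}
\int_JU|w-h|+|c|\le C\mathcal E,\label{loc1}\\
\Big|2c\int UU'Z+2\int_JUU'h+\int U'\zeta\Big|\le CR^{-1}\mathcal E.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
On $L^1\times\R$ consider the operator
\[
\mathcal M(\psi,c)=\Big(\psi-2U\,(G*\psi)-cUZ,\ \int\psi Z/U\Big).
\]
It is a compact perturbation of the identity. If $\mathcal M(\psi,c)=0$, then $w=\psi/U$ satisfies $w=G*(2Uw)+cZ$ and lies in $L^2$. Testing with $2UU'$ gives $c=0$. So $w$ is a multiple of $U'$, and $\int wZ=0$ forces $w=0$. Hence $\mathcal M$ is invertible. It depends continuously on $s$ in operator norm, so its inverse is uniformly bounded.

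Define $\tilde w=G*(2U1_Jw+\zeta)+cZ$ on all of $\R$. Then $\tilde w=w-h$ on $J$, and
\[
\tilde w=G*(2U\tilde w+\tilde\zeta)+cZ,\qquad\tilde\zeta=\zeta+2U1_Jh-2U1_{\R\setminus J}\tilde w .
\]
Apply the bound on $\mathcal M^{-1}$ to $(U\tilde w,c)$ and use $G*U\lesssim U$. We get
\[
\|U\tilde w\|_1+|c|\lesssim\int U|\tilde\zeta|+\Big|\int\tilde wZ\Big|\lesssim\mathcal E+R^{-1}\|U\tilde w\|_1 ,
\]
which proves \eqref{loc1}. Testing the equation of $\tilde w$ with $2UU'$ gives $2c\int UU'Z+\int U'\tilde\zeta=0$, and \eqref{loc2} follows.
\end{proof}

For continuous $\phi$ let $\|\phi\|_*=\sup|\phi|/W$. For vectors, $|\cdot|$ is the maximum norm.

\begin{proposition}\label{lin}
Let $\delta$ be small, $\|h\|_*<\infty$ and $\mathbf a\in\R^k$. The problem
\[
\phi-G*(2W\phi)-\sum_ic_iZ_i=h,\qquad\int\phi Z_i=a_i,
\]
has a unique bounded continuous solution $(\phi,\mathbf c)$, and $\|\phi\|_*+|\mathbf c|\lesssim\|h\|_*+|\mathbf a|$.
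\end{proposition}

\begin{proof}
Suppose first only that $h$ is bounded and continuous, and let $(\phi,\mathbf c)$ be a bounded solution. Apply Lemma \ref{local} on the cell $I_i$, translated to the origin, with $\zeta=2(W-U_i1_{I_i})\phi$. By Lemma \ref{geo}(e), $W$ is bounded and $\int U_i|\zeta|=o(1)\|\phi\|_\infty$. Hence
\[
\int_{I_i}W|\phi|+|c_i|\le C(\|h\|_\infty+|\mathbf a|)+o(1)\|\phi\|_\infty .
\]
For $\epsilon>0$ we have $G\le G1_{(-\epsilon,\epsilon)}+C_\epsilon\omega$. Also $\sum_i\sup_{I_i}\omega(x-\cdot)\le C$, and $W=o(1)$ on $I_\infty$. Therefore
\[
G*(W|\phi|)\le C\epsilon^{9/10}\|\phi\|_\infty+C_\epsilon\Big(\max_i\int_{I_i}W|\phi|+o(1)\|\phi\|_\infty\Big).
\]
Choosing first $\epsilon$ and then $\delta$ small, we obtain $\|\phi\|_\infty+|\mathbf c|\lesssim\|h\|_\infty+|\mathbf a|$. The map $\phi\mapsto G*(W\phi)$ is compact on $C_b(\R)$, so the Fredholm alternative gives existence and uniqueness. Finally, $G*W\lesssim W$ and the equation give $|\phi|\le|h|+C(\|\phi\|_\infty+|\mathbf c|)W$.
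\end{proof}

\section{Basic estimates}

Fix a constant $C_1$ so that, with $\Omega=[-C_1L,C_1L]$, the interval $\frac12\Omega$ contains all cells and $[q_1-L,q_k+L]$. From $|K'(r)|\lesssim r^{-\alpha}$ and $FL^\alpha K(L)=1$ we get
\begin{equation}\label{osc}
|K(z)-K(L)|\lesssim k\mu K(L)\,|z|^{-1/10}\qquad(0<|z|\le2C_1L).
\end{equation}

\begin{lemma}\label{inh}
Let $\|u-W\|_*\le\frac12$, and define $N$ and $v$ by \eqref{aux}. Then $N=(1+o(1))K(L)\int u^2$, and
\[
v=1+o(1)\ \text{ on }\Omega,\qquad W/v=o(1)\ \text{ on }\R\setminus\Omega,\qquad\int_{I_\infty}W^2/v=o(1).
\]
The derivative $\dot v$ of $u\mapsto v$ in a direction $\psi$ satisfies $|\dot v|\lesssim v\|\psi\|_*$ on $\R$ and $|\dot v|=o(1)\|\psi\|_*$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. Since all gaps are $\gtrsim d$, we have $\sum_j(1+|x-q_j|)^{-1/10}\lesssim1+kL^{-1/10}$. By \eqref{osc} and $W^2\lesssim W$,
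\[
\int_{|x-\xi|\le2C_1L}|K(x-\xi)-K(L)|W^2(\xi)\,d\xi\lesssim kK(L)(\mu+FL)=o(1)kK(L).
\]
The remaining points $\xi$ lie in $I_\infty$, and for them $|K(x-\xi)-K(L)|\le K(L)$. Consequently
\begin{equation}\label{flat}
K*\beta=K(L)\Big(\int\beta+o(1)k\Big)\quad\text{on }\Omega,\qquad\text{whenever }|\beta|\lesssim W^2 .
\end{equation}
As $\int u^2\asymp k$, the claims on $N$ and on $v|_\Omega$ follow.

For $x\notin\Omega$ we have $W(x)\lesssim k|x|^{-1-2s}$, and $v(x)\gtrsim K(2|x|)/K(L)\gtrsim(L/|x|)^{1+2\sigma}$. Because $\sigma\le s$, this gives $W/v\lesssim kL^{1-p}=o(1)$ and $\int_{\R\setminus\Omega}W^2/v\lesssim k^2L^{3-2p}=o(1)$. Lemma \ref{geo}(e) covers $I_\infty\cap\Omega$.

Finally, $N\dot v=K*\beta-v\,(K*\beta)(0)$ with $\beta=2u\psi$. The first bound on $\dot v$ follows from $|\beta|\lesssim u^2\|\psi\|_*$, and the second from \eqref{flat}.
\end{proof}

\begin{proposition}\label{solve}
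For small $\delta$ and every $\y\in\mathcal Q$, problem \eqref{aux} has a solution with $\|u-W\|_*=o(1)$. The function $u$ is even, $c_{k+1-i}=-c_i$, and the $c_i$ are continuous in $\y$.
\end{proposition}

\begin{proof}
With $u=W+\phi$, problem \eqref{aux} is the problem of Proposition \ref{lin} with $a_i=-\int WZ_i$ and $h=G*\mathcal R(\phi)$, where
\[
\mathcal R(\phi)=u^2\Big(\frac1v-1\Big)+\phi^2+W^2-\sum_iU_i^2 .
\]
Since $\int U_iZ_i=0$, Lemma \ref{geo}(e) gives $a_i=o(1)$. The same lemma gives $\|W^2-\sum U_i^2\|_*=o(1)$. By Lemma \ref{inh}, the term $u^2(1/v-1)$ and its derivative in $\phi$ are $o(1)$ in the norm $\|\cdot\|_*$. So $\|\mathcal R(0)\|_*=o(1)$, and on the ball $\|\phi\|_*\le\epsilon$ the Lipschitz constant of $\mathcal R$ is at most $C\epsilon+o(1)$. For a fixed small $\epsilon$ the contraction principle gives a unique solution in this ball, and it has norm $o(1)$.

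The symmetry follows from uniqueness. For fixed $k,\eps,s,\sigma$ the norms $\|\cdot\|_*$ belonging to different $\y$ are equivalent, and the contraction depends continuously on $\y$. Hence so does its fixed point.
\end{proof}

\section{Further estimates: neighbouring bumps}

From now on $(u,v,\mathbf c)$ is the solution of Proposition \ref{solve}. Let
\[
w_i=u(q_i+\cdot),\qquad v_i=v(q_i+\cdot),\qquad b_i=w_i^21_{J_i},\qquad f_i=b_i/v_i ,
\]
and let $\tilde K=(K-K(L))/N$. We treat the two equations together. The pair $(H,\beta)$ denotes either $(G,u^2/v)$ or $(\tilde K,u^2)$, and $\beta_i$ is $f_i$ or $b_i$ accordingly. The field created outside the $i$-th cell is
\[
h_i^H(x)=\int_{\R\setminus J_i}H(z-x)\,\beta(q_i+z)\,dz .
\]
On $J_i$ we then have, with a constant independent of $i$,
\begin{equation}\label{cell}
w_i=G*f_i+c_iZ+h_i^G,\qquad v_i=\tilde K*b_i+h_i^{\tilde K}+\text{const}.
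\end{equation}

By Lemmas \ref{geo}(e) and \ref{inh},
\begin{equation}\label{prof}
0\le\beta_i\lesssim U^2,\qquad\|\beta_i-U^2\|_1=o(1),\qquad\int_{I_\infty}\beta=o(1),
\end{equation}
and therefore
\begin{equation}\label{N}
N=(1+o(1))\,k\mm K(L)=(1+o(1))\frac{k\mm}{FL^\alpha}.
\end{equation}
Lemma \ref{green} and \eqref{osc} now give, for both kernels,
\begin{equation}\label{ker}
|H^{(m)}(r)|\lesssim r^{1-m}\kappa(r)\quad(0<r\lesssim L,\ 0\le m\le3),\qquad|H'(r)|\lesssim\kappa(L)\quad(r\ge L).
\end{equation}
They also give $|\tilde K(r)|\lesssim\mu r^{-1/10}$ for $r\lesssim L$.

Let $(w,v)$ and $(\hat w,\hat v)$ be two of the pairs $(w_j(\pm x),v_j(\pm x))$, each evaluated inside its own cell. Then
\begin{equation}\label{diff}
\frac{w^2}v-\frac{\hat w^2}{\hat v}=(2U+e)(w-\hat w)-(U^2+e')(v-\hat v),\qquad|e|+|e'|\le\frac{o(1)}{1+|x|}.
\end{equation}
Indeed, $e=(w+\hat w)/v-2U$ and $e'=\hat w^2/(v\hat v)-U^2$ are both $o(1)$ and $O(U)$.

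\begin{proposition}\label{shift}
We have
\[
X:=\max_{1\le i<k}\nu_i\big(\|b_{i+1}-b_i\|_1+\|f_{i+1}-f_i\|_1\big)=o(1).
\]
\end{proposition}

\begin{proof}
Indices with $\nu_i<8$ contribute $o(1)$ by \eqref{prof}. Fix $i$ with $\nu=\nu_i\ge8$, and put $\ell=\ell_i$, $n_0=\lfloor\nu/2\rfloor$ and $J=J_i\cap J_{i+1}$. We first show that
\begin{equation}\label{fshift}
\int_JU\,|h_{i+1}^H-h_i^H|\lesssim(1+X)\,\ell F=o(1)\frac{1+X}\nu .
\end{equation}
We shall use that
\begin{equation}\label{smooth}
\int_JU(x)|H(z-x)|\,dx\lesssim|z|\kappa(|z|)\qquad(z\notin J,\ |z|\lesssim L).
\end{equation}
For the part $|x|\le|z|/2$ this follows from \eqref{ker}. Other points $x$ exist only if $|z|\asymp\ell$. They contribute $O(\ell^{1-p}\int_0^{C\ell}r\kappa\,dr)$, and \eqref{kint} applies.

\emph{Distant sources.} For a cell $I_j$ with $j<i-n_0$ or $j>i+1+n_0$, the mean value theorem bounds its contribution to $h^H_{i+1}-h^H_i$ by $C\ell\kappa(r_{ij})$. The exterior lies at distance $\gtrsim\ell_1$ and contributes $O(\ell\kappa(\ell_1))$. The cell $I_{i+1+n_0}$ in $h_i^H$, and the cell $I_{i-n_0}$ in $h^H_{i+1}$, contribute $O(\nu\ell\kappa(\nu\ell))$ to the integral by \eqref{smooth}. By Lemma \ref{geo}(c) the total is $O(\ell F)$.

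\emph{Near sources.} For $1\le n=|j-i|\le n_0$ we pair the cell $I_j$ in $h_i^H$ with the cell $I_{j+1}$ in $h_{i+1}^H$. Assume $j>i$; the other case is symmetric. Put
\[
a=q_j-q_i,\qquad a'=q_{j+1}-q_{i+1},\qquad\beta^*=\min\{\beta_j,\beta_{j+1}\}.
\]
Then $|a-a'|=|g_j-g_i|\lesssim n\ell/\nu$. By \eqref{smooth}, replacing both profiles by $\beta^*$ costs $O(n\ell\kappa(n\ell)X/\nu)$. What remains is at most
\[
|a-a'|\,\sup_t\int_J\int U(x)\,|H'(t+\xi-x)|\,\beta^*(\xi)\,d\xi\,dx ,
\]
where $t$ runs between $a$ and $a'$.

Let $R=\sup J\asymp\ell$. We have $t\ge2R$. For $\beta^*(\xi)>0$ the point $z=t+\xi$ satisfies $z\ge R$ and $z\asymp n\ell$, because this holds for $t=a$ and for $t=a'$. Thus $z-x\ge z/3$ unless $x>R/2$ and $z<3R/2$. In that case $\xi<-R/2$ and $n\asymp1$, so this region contributes
\[
O\Big(R^{3-3p}\int_0^Rr\kappa\,dr\Big)=O(\kappa(R)).
\]
The double integral is therefore $O(\kappa(n\ell))$. Summing over $n$ with Lemma \ref{geo}(c) proves \eqref{fshift}.

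By \eqref{cell}, \eqref{fshift} and the bound on $\tilde K$,
\[
\int_JU|v_{i+1}-v_i|\lesssim\mu\|b_{i+1}-b_i\|_1+o(1)\frac{1+X}\nu=o(1)\frac{1+X}\nu .
\]
Put $w=w_{i+1}-w_i$, so that $\int wZ=0$. The symmetric difference of $J_i$ and $J_{i+1}$ has measure $O(\ell/\nu)$, and the profiles are $O(\ell^{2-2p})$ on it. By \eqref{diff}, $f_{i+1}-f_i=2U1_Jw+\zeta$ with
\[
\int U|\zeta|\le o(1)\int_JU|w|+o(1)\frac{1+X}\nu .
\]
Now \eqref{loc1} and \eqref{fshift} give $\int_JU|w|=o(1)(1+X)/\nu$. Hence
\[
\|b_{i+1}-b_i\|_1+\|f_{i+1}-f_i\|_1\lesssim\int_JU\big(|w|+|v_{i+1}-v_i|\big)+\frac{\ell^{3-2p}}\nu=o(1)\frac{1+X}\nu .
\]
We have shown $X\le o(1)(1+X)$, and $X$ is finite.
\end{proof}

\section{The finite-dimensional reduction}

Fix $i$, and write $\nu=\nu_i$, $\ell=\ell_i$ and $J=J_i\cap(-J_i)=(-R,R)$. Then $R\asymp\ell$ and $F=\ell^{-p}/\nu$. For a function $\phi$ let
\[
\check\phi(x)=\phi(-x),\qquad\phi^o=\phi-\check\phi,\qquad\|\phi\|_J=\int_J(1+|x|)^{-p}|\phi|\,dx .
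\]
We measure the asymmetry of the $i$-th bump by $\Upsilon=\|w_i^o\|_J+\|v_i^o\|_J$. The symmetric difference of $J_i$ and $-J_i$ has measure $O(\ell/\nu)$. So \eqref{diff} gives
\begin{equation}\label{odd}
\|\beta_i^o\|_1\lesssim\ell\Upsilon+\ell^{3-2p}/\nu\lesssim\ell(\Upsilon+F).
\end{equation}
Put $S_H=\sum_{j\ne i}\sgn(j-i)H'(r_{ij})$. By \eqref{ker} and Lemma \ref{geo}(d), $|S_H|\lesssim F$.

\begin{lemma}\label{field}
For both kernels, $\|(h_i^H)^o+2\mm S_Hx\|_J=o(1)(F+\Upsilon)$.
\end{lemma}

\begin{proof}
We have
\[
(h_i^H)^o(x)=\int_{\R\setminus J_i}\Psi(x,z)\beta(q_i+z)\,dz,\qquad\Psi(x,z)=H(z-x)-H(z+x),
\]
and $\Psi$ is odd in $z$. Moreover
\begin{equation}\label{Psi}
\|\Psi(\cdot,z)\|_J\lesssim\kappa(\min\{|z|,L\})\qquad(|z|\ge R).
\end{equation}
Indeed, for $|x|\le|z|/2$ we have $|\Psi|\lesssim|x|\kappa(\min\{|z|,L\})$, and $|x|(1+|x|)^{-p}$ is integrable. Other points $x$ exist only if $|z|<2R$. They contribute $O(R^{-p}\int_0^{3R}r\kappa\,dr)=O(\kappa(R))$.

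\emph{Distant sources.} By \eqref{Psi} and \eqref{prof}, the exterior contributes $o(1)\kappa(\ell_1)=o(1)F$. Let $j>i+\nu/2$ and $a=r_{ij}$, so that $a\ge2R$. For $|x|,|\xi|\le\sqrt a$, Taylor's formula gives
\[
\Psi(x,a+\xi)=-2xH'(a)+O\big(|x|\kappa(a)a^{-1/2}\big).
\]
For $|\xi|\le\sqrt a<|x|<R$ we have $|\Psi|\lesssim|x|\kappa(a)$. The region $|\xi|>\sqrt a$ carries mass $o(1)$ of $\beta_j$, and there we use \eqref{Psi}. Hence the cell $I_j$ contributes $-2\mm xH'(a)$, with an error of norm $o(1)\kappa(a)$. The same holds with the opposite sign for $j<i-\nu/2$. By Lemma \ref{geo}(c) these errors add up to $o(1)F$.

\emph{Near sources.} Let $1\le n\le\nu/2$, $a=r_{i,i+n}$ and $a'=r_{i,i-n}$. The cells $I_{i+n}$ and $I_{i-n}$ together contribute
\[
\int\Psi(x,a+\xi)\beta_{i+n}(\xi)\,d\xi-\int\Psi(x,a'+\xi)\check\beta_{i-n}(\xi)\,d\xi .
\]
We replace both profiles by $\beta^*=\min\{\beta_{i+n},\check\beta_{i-n}\}$. By \eqref{Psi} and Proposition \ref{shift}, the error has norm at most
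\[
C\kappa(a)\|\beta_{i+n}-\check\beta_{i-n}\|_1\le\kappa(a)\Big(o(1)\frac n\nu+C\|\beta_i^o\|_1\Big).
\]
By Lemma \ref{geo}(c) and \eqref{odd}, the sum of these errors over $n$ is at most
\[
o(1)F+C\nu F\ell(\Upsilon+F)=o(1)(F+\Upsilon),
\]
because $\nu F\ell=\ell^{1-p}$.

There remains $\int_{a'}^a\int\partial_z\Psi(x,t+\xi)\beta^*(\xi)\,d\xi\,dt$. We claim that for $t$ between $a'$ and $a$,
\begin{equation}\label{claim}
\Big\|\int\partial_z\Psi(x,t+\xi)\beta^*(\xi)\,d\xi+2\mm xH''(t)\Big\|_J=o(1)\frac{\kappa(a)}a .
\end{equation}
As in Section 6, $t\ge2R$, and $z=t+\xi$ satisfies $z\ge R$ and $z\asymp a$ when $\beta^*(\xi)>0$. Recall that $\partial_z\Psi=H'(z-x)-H'(z+x)$. For $|x|,|\xi|\le\sqrt a$ it equals $-2xH''(t)+O(|x|\kappa(a)a^{-3/2})$. Outside the set $\{|x|>R/2,\ z<3R/2\}$ we have $z-|x|\ge z/3$, so $|\partial_z\Psi|\lesssim|x|\kappa(a)/a$. On that set $\xi<-R/2$ and $a\asymp R$, so it contributes at most
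\[
CR^{-p}R^{2-2p}\int_0^{3R}r\kappa\,dr\lesssim R^{3-2p}\,\frac{\kappa(a)}a .
\]
Since $\beta^*\lesssim U^2$ and $\int\beta^*=\mm+o(1)$, the claim follows.

We integrate \eqref{claim} in $t$ and use $|a-a'|\lesssim an/\nu$. The pair of cells then contributes $-2\mm x(H'(a)-H'(a'))$, with a further error $o(1)\kappa(a)n/\nu$. These errors also add up to $o(1)F$.
\end{proof}

\begin{proposition}\label{expand}
The numbers $c_i$ satisfy \eqref{exp}.
\end{proposition}

\begin{proof}
We take odd parts in \eqref{cell}. By \eqref{odd},
\[
\|\tilde K*b_i^o\|_J\lesssim\mu\|b_i^o\|_1\lesssim\mu\ell(\Upsilon+F),
\]
and $\mu\ell=o(1)$. So Lemma \ref{field} gives
\begin{equation}\label{vo}
\|v_i^o+2\mm S_{\tilde K}x\|_J=o(1)(F+\Upsilon).
\end{equation}
By \eqref{diff}, on $J$ we have
\[
w_i^o=G*(2U1_Jw_i^o+\zeta)+2c_iZ+(h_i^G)^o,\qquad\zeta=-U^21_Jv_i^o+\zeta_1 ,
\]
where $\int U|\zeta_1|\le o(1)\Upsilon+C\ell^{4-3p}/\nu=o(1)(\Upsilon+F)$. Also $\int w_i^oZ=0$.

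We apply Lemma \ref{local}. Since $U^2\lesssim(1+|x|)^{-p}\lesssim U$, Lemma \ref{field} and \eqref{vo} give $\mathcal E\lesssim F+o(1)\Upsilon$. Then \eqref{loc1} gives $\Upsilon\lesssim F+o(1)\Upsilon$, that is, $\Upsilon\lesssim F$.

Next we use \eqref{loc2}, together with $\int2xUU'=-\mm$ and $\int xU^2U'=-\frac13\int U^3$. This yields
\[
2c_i\int UU'Z=-\mm^2S_G+\frac\mm3\,S_{\tilde K}\int U^3+o(1)F .
\]
By Lemma \ref{green} and \eqref{N}, the hypothesis of Lemma \ref{geo}(d) holds with $\epsilon=o(1)$ for the two functions
\[
G'(r)+\mathfrak ar^{-p}\qquad\text{and}\qquad\tilde K'(r)+\frac{\mathfrak bF}{\mm k}\Big(\frac Lr\Big)^\alpha .
\]
We may therefore replace the kernels in $S_G$ and $S_{\tilde K}$ by these powers, which gives \eqref{exp}.
\end{proof}

\section{Solving the reduced problem}

For $k=1$ the symmetry gives $c_1=0$, so let $k\ge2$. In this section constants depend only on $\bar s$. For $i<j$ put $\rho_{ij}=\rho_{ji}=F^{1/p}r_{ij}=\sum_{i\le l<j}y_l^{-1/p}$, and let $\bar\rho_{ij}$ be the same quantity for $\bar\y$. Define
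\[
A_l=\sum_{i\le l<j}\rho_{ij}^{-p},\qquad B_l=\frac\gamma k\sum_{i\le l<j}\Big(\frac{\mathcal L}{\rho_{ij}}\Big)^\alpha,\qquad E_l=\sum_{i\le l}e_i ,
\]
where $Fe_i$ is the error term in \eqref{exp}. Summing \eqref{exp} over $i\le l$ shows that $\sum_{i\le l}c_i$ is a nonzero multiple of $A_l-B_l+E_l$. Since $e_{k+1-i}=-e_i$, we have $E_{k-l}=E_l$ and $|E_l|\le2|\mathbf e|\bar y_l$. We use the homotopy
\begin{equation}\label{hom}
T_l:=(1-t)y_l+tA_l=(1-t)\bar y_l+t(B_l-E_l),\qquad1\le l<k,\quad0\le t\le1 .
\end{equation}
Note that $y_l\le T_l\le A_l$. In the next two lemmas $\mathbf e$ is an arbitrary vector with $e_{k+1-i}=-e_i$.

\begin{lemma}\label{ap1}
There is $\lambda_0\ge1$, and for every $\lambda>1$ there is $\epsilon(\lambda)\in(0,1]$, with the following property. If $\y$ solves \eqref{hom} with $|\mathbf e|\le\epsilon(\lambda)$, and $y_l\ge\lambda^{-1}\bar y_l$ for all $l$, then $\lambda_0^{-1}\bar y_l\le y_l\le\lambda_0\bar y_l$ for all $l$.
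\end{lemma}

\begin{proof}
Fix $l$. There are at most $\min\{n,2\bar y_l\}$ pairs $i\le l<j$ with $j-i=n$, and for them $\bar\rho_{ij}\asymp\varrho_{\bar y_l}(n)$. Lemma \ref{sums} gives $B_l(\bar\y)\le C\bar y_l$. For $a\in\{p,p-\frac12\}$ we also have
\begin{equation}\label{ref}
\sum_{i\le l<j}\bar\rho_{ij}^{-a}\le C\bar y_l^{a/p}\sum_{n\le\bar y_l}n^{1-a}+C\bar y_l\sum_{n>\bar y_l}n^{-a(1-1/p)}\le C\bar y_l^{a/p}.
\end{equation}

\emph{Upper bound.} Let $\Lambda=\max y_l/\bar y_l$. Then $\rho_{ij}\ge\Lambda^{-1/p}\bar\rho_{ij}$. At a maximizing index, \eqref{hom} gives $\Lambda\le3+C\Lambda^{\alpha/p}$. Hence $\Lambda\le C$.

\emph{Total length.} Let $\theta=\rho_{1k}/\bar\rho_{1k}\le\lambda^{1/p}$. All $\rho_{ij}$ are at most $C\theta\mathcal L$, so $B_l\ge c\,\theta^{-\alpha}\bar y_l$ with $c>0$. If $\epsilon(\lambda)\le c/(4\lambda)$, it follows that
\begin{equation}\label{low}
A_l\ge T_l\ge\min\{1,\tfrac c2\theta^{-\alpha}\}\,\bar y_l\qquad\text{for all }l .
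\end{equation}
There is an index $l$ such that $\rho_{ij}\ge\frac\theta2\bar\rho_{ij}$ whenever $i\le l<j$. Otherwise every gap would be covered by an interval $[i,j]$ with $\rho_{ij}<\frac\theta2\bar\rho_{ij}$. A minimal covering family covers each gap at most twice, and we would get $\rho_{1k}<\theta\bar\rho_{1k}$. For this $l$, \eqref{ref} gives $A_l\le C\theta^{-p}\bar y_l$. Comparing with \eqref{low}, we find $\theta\le C$.

\emph{Lower bound.} Now \eqref{low} gives $\bar y_l\le CA_l$ for all $l$. For $i\le l<j$ we have both $\rho_{ij}\ge y_l^{-1/p}$ and $\rho_{ij}\ge\bar\rho_{ij}/C$. So by \eqref{ref},
\[
\bar y_l\le Cy_l^{\frac1{2p}}\sum_{i\le l<j}\bar\rho_{ij}^{\frac12-p}\le Cy_l^{\frac1{2p}}\,\bar y_l^{1-\frac1{2p}}.\qedhere
\]
\end{proof}

The next proof uses a rigidity property of infinite chains of particles. Related results are due to Georgakopoulos and Kolountzakis \cite{gk}.

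\begin{lemma}\label{ap2}
There is $\Theta_0$ with the following property. If $\y$ solves \eqref{hom} with $|\mathbf e|\le1$, and $\lambda_0^{-1}\bar y_l\le y_l\le\lambda_0\bar y_l$ for all $l$, then
\[
M:=\max_{2\le l<k}|y_l-y_{l-1}|\le\Theta_0 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{geo}(a) applies, with constants depending on $\lambda_0$. For $n\le\nu_l/2$,
\[
\Big|\frac{\rho_{l,l+n}}{\rho_{l,l-n}}-1\Big|\le C\min\Big\{1,\frac{nM}{\nu_l}\Big\}\le C\Big(\frac{nM}{\nu_l}\Big)^{1/2}.
\]
We pair the terms of $B_l-B_{l-1}=\frac\gamma k\sum_{j\ne l}\sgn(j-l)(\mathcal L/\rho_{lj})^\alpha$ accordingly. Lemma \ref{sums} and \eqref{hom} then give
\begin{equation}\label{dT}
|T_l-T_{l-1}|\le C(1+M)^{1/2},\qquad2\le l<k .
\end{equation}

Suppose that $M\to\infty$ along a sequence of solutions and parameters. Let $l$ attain $M$, and put $\nu=\nu_l$. Then $\nu\ge M/C\to\infty$. We pass to a subsequence along which $p$ and $t$ converge and $(y_{l+m}/\nu)^{-1/p}\to\hat g_m$ for every $m\in\mathbb Z$. The limits lie in a compact subset of $(0,\infty)$.

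\emph{Step 1: $\hat g_m$ does not depend on $m$.} The pairs with $j-i=n$ contribute at most $Cn^{1-p}$ to $A_{l+m}/\nu$. By dominated convergence, $T_{l+m}/\nu$ tends to
\[
\hat T=\hat g_m^{-p}+t\sum_{n\ge2}\ \sum_{i\le m<i+n}(\hat g_i+\dots+\hat g_{i+n-1})^{-p}.
\]
By \eqref{dT}, $\hat T$ is independent of $m$. Let $\inf\hat g_m=a$ and $\sup\hat g_m=\chi a$. Taking $\hat g_m$ close to each of these values, we get
\[
1+t\sum_{n\ge2}n\big(1+(n-1)\chi\big)^{-p}\le a^p\hat T\le\chi^{-p}+t\sum_{n\ge2}n(\chi+n-1)^{-p}.
\]
Since $1+(n-1)\chi\le\chi(\chi+n-1)$, this implies $1-\chi^{-p}\le(1-\chi^{-p})\sum_{n\ge2}n^{1-p}$. But
\begin{equation}\label{zeta}
\sum_{n\ge2}n^{1-p}\le\int_{3/2}^\infty x^{-19/10}\,dx<\frac45 .
\end{equation}
Hence $\chi=1$.

\emph{Step 2: contradiction.} We have
\[
T_l-T_{l-1}=y_l-y_{l-1}+t\sum_{n\ge2}\big(\rho_{l,l+n}^{-p}-\rho_{l,l-n}^{-p}\big),
\]
where terms with an index outside $[1,k]$ are omitted. The terms with $n>\nu/2$ have a bounded sum, by Lemma \ref{sums}. For $n\le\nu/2$ the $n$-th term equals
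\[
\Phi(y_l,\dots,y_{l+n-1})-\Phi(y_{l-n},\dots,y_{l-1}),\qquad\Phi(z)=\Big(\sum_{m=1}^nz_m^{-1/p}\Big)^{-p}.
\]
Corresponding arguments differ by at most $nM$, and $\partial_m\Phi=(z_m^{-1/p}/\sum_jz_j^{-1/p})^{p+1}$. Along the segment joining the two points, $\sum_m\partial_m\Phi\le Cn^{-p}$. For fixed $n$, Step 1 improves this bound to $n^{-p}+o(1)$. By dominated convergence, \eqref{dT} and \eqref{zeta},
\[
M\le C(1+M)^{1/2}+\big(\tfrac45+o(1)\big)M ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=2\lambda_0$ and $\Theta=\Theta_0+2$. These numbers depend only on $\bar s$. Then take $\delta$ so small that Proposition \ref{solve} applies and that, by Proposition \ref{expand}, $|\mathbf e|\le\epsilon(\lambda)$ on $\mathcal Q$.

In the space of symmetric vectors, $\bar\y$ is an interior point of $\mathcal Q$. The map $\y\mapsto A-B+E$ is continuous and takes values in this space. By Lemmas \ref{ap1} and \ref{ap2}, equation \eqref{hom} has no solution on $\partial\mathcal Q$. For $t=0$ it reads $\y-\bar\y=0$ and has Brouwer degree one. So there is a solution for $t=1$. For it, $\sum_{i\le l}c_i=0$ for $l<k$. The same holds for $l=k$ by symmetry. Hence all $c_i$ vanish.

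With $\tau=1/N$, the pair $(\tau u,\tau v)$ solves the integral form of \eqref{sys}. Both functions are positive and tend to zero at infinity. They are classical solutions by standard interior regularity \cite{sil}. After decreasing $\delta$ in terms of $\eta$, the stated estimates follow from Lemma \ref{green}(c), Lemma \ref{inh}, Proposition \ref{solve}, \eqref{N} and \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Choose $R$ such that $U<U(0)/10$ outside $(-R,R)$. For small $\eta$, the set $\{u>\frac12\max u\}$ contains every $q_i$ and lies in $\bigcup_i(q_i-R,q_i+R)$, and all gaps exceed $2R$. So $k$ is the largest number of points of this set with mutual distances at least $2R$. Solutions with different $k$ are therefore not translates of each other.

Fix such an $\eta$. Let $s_*=\frac12-\delta$, where $\delta$ corresponds to $\bar s=\frac34$. Apply Theorem \ref{main} with $\bar s=\max\{s,\frac34\}$ to all admissible $k$.
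\end{proof}

\begin{proof}[Proof of Corollary \ref{herm}]
Here $U=2/(1+x^2)$, see \cite{at}. Thus $\mm=2\pi$, $\int U^3=3\pi$ and $\gamma=1/(8\pi)$. Also $d^2\sim\frac1\pi\log\frac1\eps$. By \eqref{exp} and the gap bounds, every limit point $(x_i)$ of $(q_i/\sqrt{4\pi kd^2})$ consists of distinct numbers with sum zero, and
\[
2\sum_{j\ne i}(x_i-x_j)^{-3}=a_i,\qquad\text{where }a_i=\sum_{j\ne i}(x_i-x_j)^{-1}.
\]
We conclude with classical identities; compare \cite{abcop} and \cite[\S6.7]{sz}. For any distinct numbers,
\[
\sum_{j\ne i}\frac{a_i-a_j}{(x_i-x_j)^2}=2\sum_{j\ne i}(x_i-x_j)^{-3},
\]
because the terms with three distinct indices cancel in pairs. Hence $z_i=a_i-x_i$ satisfies $\sum_{j\ne i}(z_i-z_j)(x_i-x_j)^{-2}=0$ for all $i$. Looking at the largest $z_i$ shows that $z_i$ is constant, and the constant is zero because $\sum a_i=\sum x_i=0$. So $P=\prod_i(x-x_i)$ satisfies $P''=2xP'$ at its zeros. Comparing leading coefficients gives $P''-2xP'+2kP=0$, which is Hermite's equation.
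\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ground}]
We indicate the dependence on $s$ by a subscript. By \eqref{rep} and Lemma \ref{green}(a), the map $s\mapsto G_s$ is continuous in $L^1$. Fix $s_0$, and consider $w\mapsto w-G_s*w^2$ on the even functions in $L^1\cap C_0$. Its derivative at $(s_0,U_{s_0})$ is a compact perturbation of the identity, and it is injective by nondegeneracy. The implicit function theorem gives a continuous branch $w_s=G_s*w_s^2>0$ through $U_{s_0}$.

The compact operator $((-\Delta)^s+1)^{-1/2}\,2w_s\,((-\Delta)^s+1)^{-1/2}$ on $L^2$ is continuous in $s$ in operator norm. At $s_0$ it has exactly one eigenvalue above $1$, and $1$ is a simple eigenvalue. For nearby $s$, the number $1$ is still an eigenvalue, because $w_s'$ solves the linearized equation. So $w_s$ has Morse index one, and $w_s=U_s$ by uniqueness. This proves continuity.

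The family $\{U_s\}$ is thus compact in $L^1\cap C_0$. In particular $U\ge G*(U^21_{[-1,1]})\gtrsim\omega$. Given $\epsilon>0$, there is $R$ independent of $s$ such that $U\le\epsilon\,G*U+C\,G*1_{[-R,R]}$. For small $\epsilon$, iterating this inequality and using $G*\omega\lesssim\omega$ gives $U\lesssim\omega$.

Finally, $\|U\|_{H^{a+2s}}\lesssim\|U^2\|_{H^a}\lesssim\|U\|_\infty\|U\|_{H^a}$. Taking $a=0$ and then $a=2s$ bounds $U$ in $H^{9/5}$, and hence bounds $\|U'\|_\infty$. Then $|U'|\le G*(2U|U'|)\lesssim U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sums}]
Each term of the first sum is at most $2n^{1-p}$. For the second, let $\vartheta=\frac{11}{10p}-\frac1{10}\in[\frac16,\frac13]$, so that $\mathcal L^{11/10}/k=k^{-\vartheta}$. The terms with $n\le\nu$ contribute at most
\[
Ck^{-\vartheta}\nu^{\vartheta-\frac25}\sum_{n\le\nu}n^{-\frac35}\le C(\nu/k)^\vartheta\le C .
\]
The other terms contribute at most $Ck^{-\vartheta}\sum_{n\le k}n^{\vartheta-1}\le C$.
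\end{proof}

\end{document}
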